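# A short proof of the Klyachko–Ryabtseva theorem on the dimension of varieties of homomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klyachko and Ryabtseva proved a general lower bound for the dimensions of irreducible components of varieties of homomorphisms into an algebraic group. It implies, for instance, that all components of $\operatorname{Hom}(F,G)$ have dimension at least $\dim G$ when $F$ is finitely generated and has infinite abelianisation. We prove their general theorem by looking at one fiber of one explicit morphism.

## 1. Introduction

**Solomon's theorem** [Solo69]. *If a system of coefficient-free equations has more unknowns than equations, then the order of a finite group $G$ divides the number of solutions of this system in $G$.*

By an *equation* over a group $G$ we mean a condition $v=1$, where $v$ is a word in unknowns $x_1^{\pm1},\dots,x_m^{\pm1}$ and in some elements of $G$, the *coefficients*. The *matrix* of a system has a row for each equation, which lists the exponent sums of $x_1,\dots,x_m$ in that equation.

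Gordon and Rodriguez-Villegas [GRV12] showed that Solomon's conclusion holds whenever the rank of this matrix is smaller than $m$. Klyachko and Mkrtchyan allowed coefficients [KM14], and later found a general divisibility theorem for sets of homomorphisms that contains these results [KM17]. For extensions involving Frobenius's theorem, see [BKV19].

Klyachko and Ryabtseva [KR20] carried this theory over to algebraic groups, with dimension in place of cardinality. Here are two of their results.

**Theorem 1** [KR20]. *Consider a system of equations in $m$ unknowns over an affine algebraic group, and let $H$ be the centraliser of its coefficients. If the matrix of the system has rank smaller than $m$, then no irreducible component of the solution variety has dimension smaller than $\dim H$.*

**Corollary** [KR20]. *If $F$ is a finitely generated group with infinite abelianisation and $G$ is an affine algebraic group, then no irreducible component of $\operatorname{Hom}(F,G)$ has dimension smaller than $\dim G$.*

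Both are instances of the *Main theorem* of [KR20], which is recalled in Section 2. The aim of this note is to give a simpler proof of that theorem.

The only earlier proof known to us is the original one, which adapts the counting argument of [KM17]. It assigns to each homomorphism a "tail", and uses two Noetherian arguments and the quotient variety $G/H$ to make tails into points of a variety. It then computes the dimensions of orbits of tails and of the sets of homomorphisms with a given tail. Finally, it combines these by a lemma on morphisms with equidimensional fibers.

None of these steps is needed below. The theorem assumes that a variety of homomorphisms is preserved by two operations. We apply both to a single homomorphism and obtain a morphism $H\times K\to\operatorname{Hom}(F,G)$, where $K$ is a certain subgroup of $H$. A short calculation embeds one fiber of this morphism into $K$, so $\dim K$ cancels in the following textbook inequality.

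**Fiber lemma** (see, e.g., [Hum75], Section 4.1). *Every nonempty fiber of a morphism $M\to N$ of irreducible varieties has dimension at least $\dim M-\dim N$.*

(The lemma is often stated for dominant morphisms. For the general case, replace $N$ by the closure of the image.)

Several ingredients come from earlier work. The two operations and the subgroup $K$ are those of [KM17]. The underlying idea is already in [GRV12]: what a stabiliser removes from a conjugacy class is recovered by varying the image of one generator. Estimating the dimension of a union of conjugates through the fibers of the conjugation map is a classical device; compare the density theorem for Borel subgroups ([Hum75], Section 22.2). Our contribution is the direct fiber calculation in Section 4, which replaces the whole apparatus of tails.

**Notation and conventions.** We write $a^b=b^{-1}ab$, and $C(X)$ is the centraliser of $X$. For a homomorphism $\varphi\colon F\to G$ and $h\in G$, the homomorphism $f\mapsto\varphi(f)^h$ is denoted by $\varphi^h$.

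As in [KR20], varieties are quasi-projective, possibly reducible, and defined over an algebraically closed field of any characteristic. Subvarieties are locally closed in the Zariski topology. Algebraic subgroups are closed. The identity component $G_0$ of an algebraic group $G$ is irreducible, and $\dim G_0=\dim G$. If $F$ is generated by $n$ elements, then evaluation at these elements identifies $\operatorname{Hom}(F,G)$ with a closed subvariety of $G^n$.

## 2. Main theorem

We use the terminology of [KM17]. An *indexed group* is a group $F$ together with a surjective homomorphism $\deg\colon F\to\mathbb Z$. Fix an element $x\in F$ of degree one. Then $F=\langle x\rangle\ltimes\ker\deg$.

For a subgroup $H\subseteq G$ and a homomorphism $\varphi\colon F\to G$, the *$\varphi$-core* of $H$ is the subgroup
$$
H_\varphi=C\bigl(\varphi(\ker\deg)\bigr)\cap\bigcap_{f\in F}H^{\varphi(f)}\ \subseteq\ H .
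$$
It is closed if $H$ is a closed subgroup of an algebraic group. It is also *normalised by $\varphi(F)$*, because conjugation by an element of $\varphi(F)$ preserves $\varphi(\ker\deg)$ and permutes the subgroups $H^{\varphi(f)}$.

For $c\in H_\varphi$, define the *twist* $\varphi_c\colon F\to G$ by
$$
\varphi_c(x^nu)=\bigl(\varphi(x)c\bigr)^n\varphi(u)\qquad(n\in\mathbb Z,\ u\in\ker\deg).
$$
This is a homomorphism, since $\varphi(u)^{\varphi(x)c}=\varphi(u^x)^c=\varphi(u^x)$ for all $u\in\ker\deg$. It agrees with $\varphi$ in degree zero, and $\varphi_c(f)=\varphi(f)c$ for every $f$ of degree one. In particular, it does not depend on the choice of $x$.

**Main theorem** [KR20]. *Let $F$ be a finitely generated indexed group, $G$ an algebraic group, and $H\subseteq G$ an affine algebraic subgroup. Let $\Phi\subseteq\operatorname{Hom}(F,G)$ be a subvariety such that, for every $\varphi\in\Phi$,*

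I. *$\varphi^h\in\Phi$ for all $h\in H$;*

II. *$\varphi_c\in\Phi$ for all $c\in H_\varphi$.*

*Then $\dim Z\geqslant\dim H$ for every irreducible component $Z$ of $\Phi$.*

The corollary in the introduction is the case $H=G$ and $\Phi=\operatorname{Hom}(F,G)$, since a finitely generated group with infinite abelianisation maps onto $\mathbb Z$.

## 3. Proof of Theorem 1

For completeness, we include the reduction to the main theorem, which is essentially that of [KM17] and [KR20].

As $G^m$ is Noetherian, some finite subsystem has the same solutions as the whole system. Passing to it neither increases the rank nor shrinks the centraliser of the coefficients, so we may assume that the system is finite. Let $a_1,\dots,a_r$ be its coefficients, and let $F$ be the free group on $x_1,\dots,x_m,y_1,\dots,y_r$. Substituting $y_j$ for $a_j$ turns the left-hand sides of the equations into elements $w_i\in F$. The solution variety is isomorphic to
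$$
\Phi=\{\varphi\in\operatorname{Hom}(F,G)\mid \varphi(y_j)=a_j\text{ and }\varphi(w_i)=1\text{ for all }i,j\}.
$$

By the rank condition, the matrix of the system annihilates an integer vector $(d_1,\dots,d_m)$ whose entries have greatest common divisor one. Index $F$ by $\deg x_k=d_k$ and $\deg y_j=0$. Condition I holds because $H$ centralises all $a_j$. Condition II holds because all $y_j$ and $w_i$ have degree zero. So the main theorem applies. $\square$

## 4. Proof of the main theorem

Choose a point $\varphi\in Z$ that lies on no other irreducible component of $\Phi$. Put $K=H_\varphi$ and $t=\varphi(x)$. By Conditions II and I, we have a map
$$
\mu\colon H_0\times K_0\to\Phi,\qquad \mu(h,c)=(\varphi_c)^h .
$$
It is a morphism, since the value of $\mu(h,c)$ at $x^nu$, where $\deg u=0$, is $h^{-1}(tc)^n\varphi(u)h$. The image of $\mu$ is irreducible and contains $\mu(1,1)=\varphi$. By the choice of $\varphi$, this image lies in $Z$.

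Suppose that $\mu(h,c)=\varphi$. Evaluating at $u\in\ker\deg$ and at $x$ gives $\varphi(u)^h=\varphi(u)$ and $(tc)^h=t$, that is,
$$
h^{\varphi(u)}=h\qquad\text{and}\qquad h^t=ch. \tag{$*$}
$$
Since $\varphi(F)$ normalises $K$ and $c\in K$, it follows that
$$
(Kh)^{\varphi(u)}=Kh\qquad\text{and}\qquad (Kh)^t=Kch=Kh .
$$
The elements $\varphi(u)$ and $t$ generate $\varphi(F)$, so the coset $Kh$ is invariant under conjugation by all of $\varphi(F)$. Hence $h^{\varphi(f)}\in Kh\subseteq H$ for every $f\in F$. Together with the first equality in $(*)$, this means that $h\in H_\varphi=K$. The second equality in $(*)$ gives $c=h^th^{-1}$.

Thus the fiber $\mu^{-1}(\varphi)$ is contained in the graph $\{(h,\,h^th^{-1})\mid h\in K\}$, which is a variety isomorphic to $K$. Applying the fiber lemma to $\mu\colon H_0\times K_0\to Z$, we obtain
$$
\dim K\ \geqslant\ \dim\mu^{-1}(\varphi)\ \geqslant\ \dim H+\dim K-\dim Z .
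$$
Therefore $\dim Z\geqslant\dim H$. $\square$

**Remark.** The proof does not use that $H$ is affine. It uses Conditions I and II only for elements of the identity components of $H$ and $H_\varphi$.
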